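\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calr}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Multi-bubble Bourgain--Wang solutions]{A short proof of the existence and uniqueness of multi-bubble Bourgain--Wang solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

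\subjclass[2020]{35B44, 35B40, 35Q55}
\keywords{Bourgain--Wang solutions, $L^2$-critical, multi-bubbles, contraction mapping}

\begin{abstract}
We study focusing $L^2$-critical nonlinear Schr\"odinger equations in dimensions one and two, with lower order terms that are merely continuous in time. R\"ockner, Su and Zhang proved the existence and conditional uniqueness of solutions which behave like $K$ pseudo-conformal bubbles plus a regular profile. We derive both assertions from one contraction around an explicit approximate solution, with no modulation parameters. The proof gives a faster rate of convergence, needs no smallness of the regular profile, and yields uniqueness under the same flatness assumptions as existence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
This paper is concerned with the equation
\begin{equation}\label{equa}
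 i\pa_t v+\Delta v+a_1\cdot\na v+a_0v+|v|^{\frac4d}v=0
\end{equation}
on $\R^d$, $d=1,2$, where
\[
 a_1=2iA,\qquad a_0=i\dv A-|A|^2,\qquad A(t,x)=\sum_{l=1}^N h_l(t)\na\phi_l(x),
\]
with $\phi_l\in C_b^\infty(\R^d;\R)$ and $h_l\in C(\R^+;\R)$. Its linear part is $i\pa_t+\Delta_A$, where $\Delta_A:=(\na+iA)^2$. For $A=0$ it is the $L^2$-critical nonlinear Schr\"odinger equation (NLS). When the $h_l$ are Brownian paths, it arises from the stochastic NLS with conservative multiplicative noise by a change of phase, see \cite{RSZ}.

Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta Q-Q+Q^{1+4/d}=0$. Given $T>0$, distinct points $x_k\in\R^d$, and numbers $w_k>0$, $\vartheta_k\in\R$, $1\le k\le K$, put $\tau:=T-t$ and
\begin{equation}\label{Sk}
 S_k:=\lambda_k^{-\frac d2}Q\Big(\frac{x-x_k}{\lambda_k}\Big)e^{i\theta_k},\qquad
 \lambda_k:=w_k\tau,\qquad
 \theta_k:=-\frac{|x-x_k|^2}{4\tau}+\frac1{w_k^2\tau}+\vartheta_k .
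\end{equation}
Each $S_k$ solves NLS and blows up at $(T,x_k)$. Merle \cite{M90} constructed solutions asymptotic to $S:=\sum_kS_k$. Bourgain and Wang \cite{BW} constructed solutions asymptotic to $S_1+z$, where $z$ is a regular solution that is very flat at $(T,x_1)$. They used a fixed point argument based on Weinstein's analysis of the linearized flow \cite{W85}. Banica, Carles and Duyckaerts \cite[Section 2]{BCD} gave a short version of this argument for one bubble and very flat potentials, and turned to modulation in order to lower the flatness. Merle, Rapha\"el and Szeftel \cite{MRS} revisited Bourgain--Wang solutions by means of modulation and the energy--Morawetz functional of \cite{RS}. For the uniqueness of multi-bubble solutions without a regular profile we refer to \cite{SZ,CSZ}, and for multi-solitons to \cite{CF}.

R\"ockner, Su and Zhang \cite{RSZ} proved the existence and conditional uniqueness of solutions to \eqref{equa} asymptotic to $S+z$. Their construction involves $K(2d+3)$ modulation parameters, estimates of localized masses and of the non-conserved energy, a monotonicity formula, a bootstrap and a compactness argument. Their uniqueness proof adds an $H^{3/2}$ estimate and a second monotonicity formula. We are not aware of another proof.

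The purpose of the present work is to replace all of this with one linear estimate and the contraction principle. Apart from the standard energy method and Sobolev type inequalities, we use only the classical properties of the linearized operator recalled in Subsection \ref{Sub-prof} and the $L^4$ Strichartz estimate for the free equation.

\medskip
\noindent{\bf Notations.}
We write $q:=4/d\in\{2,4\}$ and $f(v):=|v|^qv$, which is a polynomial in $v,\bar v$. We use the real inner product $\la u,v\ra:={\rm Re}\int u\bar v\,dx$. The differential
$f'(a)u=(1+\frac q2)|a|^qu+\frac q2|a|^{q-2}a^2\bar u$
is real linear and symmetric. We set
\[
 \|u\|_t:=\|u(t)\|_{L^2}+(T-t)\|\na u(t)\|_{L^2},\qquad \|u\|_\Sigma:=\|u\|_{H^1}+\|xu\|_{L^2}.
\]
A solution on an interval $I$ means a distributional solution in $C(I;H^1)$. We work on $I=[t_0,T)$ with $t_0$ close to $T$. Constants $C$ do not depend on $t$, on $t_0$, or on the unknown functions. The symbol $o(1)$ refers to $t\to T$, or to $t_0\to T$ for norms taken over $I$. A quantity is \emph{negligible} if it is $O(\tau^n)$ for every $n$.

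\subsection{Formulation of main results}
Let $\upsilon_*,m$ be positive integers. We assume the following.
\begin{enumerate}
\item[(H1)] $\pa^\nu\phi_l(x_k)=0$ for all $k,l$ and $|\nu|\le\upsilon_*$.
\item[(H2)] $z^*\in H^{2m+2+d}$, and $\pa^\nu z^*(x_k)=0$ for all $k$ and $|\nu|\le 2m$.
\end{enumerate}
Let $z$ be the solution of \eqref{equa} with $z(T)=z^*$. It belongs to $C([t_0,T];H^{2m+2+d})$, see the Appendix. Set
\[
 \kappa:=\min\Big\{m+\frac d2-1,\ \upsilon_*-2\Big\},\qquad
 \ell:=\max_{j\ne k}\frac{|w_j^{-1}-w_k^{-1}|}{|x_j-x_k|}\quad(\ell:=0\text{ if }K=1).
\]

\begin{theorem}\label{Thm}
Assume {\rm(H1)} and {\rm(H2)}, and let $p\in\R$ satisfy $4\le p\le\kappa+1$ and $p>1+\ell$.

$(i)$ Existence. For some $t_0<T$, equation \eqref{equa} has a solution $v$ on $[t_0,T)$ such that
\begin{equation}\label{asym}
 \|v-S-z\|_t=o((T-t)^p),
\end{equation}
and moreover $\|x(v-S-z)(t)\|_{L^2}=o((T-t)^p)$.

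$(ii)$ Conditional uniqueness. Every solution on an interval $[t_1,T)$ that satisfies \eqref{asym} agrees with $v$ wherever both are defined.
\end{theorem}

The main theorem of \cite{RSZ} (Theorem 1.2 in the first arXiv version) treats two cases:
\begin{itemize}
\item[] {\bf Case (I).} The $x_k$ and $w>0$ are given, and $|w_k-w|\le\ve$ for all $k$.
\item[] {\bf Case (II).} The $w_k$ are given, and $|x_j-x_k|\ge\ve^{-1}$ for $j\neq k$.
\end{itemize}
It is contained in the following statement.

\begin{corollary}\label{Cor}
Assume {\rm(H1)} and {\rm(H2)} with $\upsilon_*\ge5$, and with $m\ge3$ if $d=2$, $m\ge4$ if $d=1$. In either case there is $\ve^*>0$, depending only on the given parameters, such that the following holds for $\ve\in(0,\ve^*)$.

$(i)$ Equation \eqref{equa} has a solution $v$ such that, for $t$ close to $T$,
\[
 \|v-S-z\|_{L^2}\le C(T-t)^{\kappa+1},\qquad \|v-S-z\|_{\Sigma}\le C(T-t)^{\kappa}.
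\]

$(ii)$ If $0<\zeta\le\kappa-3$, then $v$ is the one and only solution with $\|v-S-z\|_t=O((T-t)^{4+\zeta})$.
\end{corollary}

\begin{remark}
In \cite{RSZ} the exponents in $(i)$ are $\frac12(\kappa-1)$ and $\frac12(\kappa-3)$, and $(ii)$ is proved for small $\zeta$ when $m\ge10$ and $\upsilon_*\ge12$, in which case $\kappa>9$. It is also assumed there that the derivatives of $\phi_l$ decay at infinity, and that $z^*$ is small in $H^{2m+2+d}$ and $\la x\ra z^*$ is small in $H^1$. We need none of these conditions. Theorem \ref{Thm} also allows arbitrary $x_k$ and $w_k$, provided that $\kappa\ge3$ and $\kappa>\ell$.
\end{remark}

\noindent{\bf Sketch of Proof.}
We return to the scheme of \cite{BW,BCD} and solve for the remainder by a contraction. Inverting the linearized operator costs four powers of $\tau$ in the worst null direction, so the quadratic terms can be handled if the remainder is $o(\tau^4)$. Three points make this work under the low flatness allowed in Corollary \ref{Cor}.

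\smallskip
$(a)$ \emph{We cut a hole in $z$ around each bubble.} The hole is much larger than the bubble, so the error it creates is invisible to the null directions. It then costs one power of $\tau$ instead of four. A logarithmic cutoff, the usual device for a borderline estimate in the plane, makes this error small without any smallness of $z^*$.

$(b)$ \emph{The error due to $A$ has a special form.} Its components along the two worst null directions respectively vanish and gain a power of $\tau$.

$(c)$ \emph{The linearized equation is a Hamiltonian flow plus a transport term, and $A$ enters only the latter.} The energy estimate is therefore a single commutator computation, in which $A$ is never differentiated in time. We do not need monotonicity, because the decay $\tau^p$ absorbs an explicit loss.

\smallskip
Our energy is a quadratic relative of the functionals in \cite{RS,MRS,SZ,RSZ} and, through the pseudo-conformal transform, of those in \cite{MM}. Localized versions of the pseudo-conformal observable also occur in the charge transfer model \cite{G}. Fast polynomial decay is used to absorb localization errors in \cite{CF}. The triangular system for the null directions goes back to \cite{W85}, and appears in the uniqueness proof of \cite{RSZ}. Lemma \ref{Lem-z} is a variant of the flatness estimates in \cite{MRS,RSZ}, and Lemma \ref{Lem-Str} uses the time splitting of \cite{BGT,KT}.

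Section \ref{Sec-app} builds the approximate solution and Section \ref{Sec-lin} inverts the linearized operator. Existence is proved in Section \ref{Sec-ex} and uniqueness in Section \ref{Sec-un}. The Appendix contains the facts on the Cauchy problem that we use.

\section{Approximate solution}\label{Sec-app}

From now on $p$ is as in Theorem \ref{Thm}. Thus $4\le p\le m+\frac d2$ and $p+1\le\upsilon_*$.

\subsection{Normalization}
We may assume that $h_l(T)=0$ for all $l$. Indeed, let $\Phi:=\sum_lh_l(T)\phi_l$. Multiplying $v$ and $z$ by $e^{i\Phi}$ replaces $h_l$ by $h_l-h_l(T)$ in \eqref{equa}, and preserves (H2). This multiplication and its inverse are bounded in the norms of Theorem \ref{Thm}. By (H1), $(e^{i\Phi}-1)S$ is $O(\tau^{\upsilon_*+1})=o(\tau^p)$ in these norms. Hence the two versions of the theorem are equivalent.

After this normalization, the continuity of $h_l$, (H1) and Taylor's formula give, uniformly in $x$,
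\begin{equation}\label{A}
 |\na^jA(t,x)|\le o(1)\min\{1,|x-x_k|^{\upsilon_*-j}\},\qquad j=0,1,2.
\end{equation}

\subsection{Estimates of profiles}\label{Sub-prof}

\noindent{\bf The linearized operator.}
For $g=g_1+ig_2$ let
\[
 Lg:=-\Delta g+g-f'(Q)g=L_+g_1+iL_-g_2,
\]
where $L_+=-\Delta+1-(1+q)Q^q$ and $L_-=-\Delta+1-Q^q$. Let $\Lambda:=\frac d2+y\cdot\na$, and let $\rho$ be the radial $H^1$ solution of $L_+\rho=-|y|^2Q$. The following facts are due to Weinstein \cite{W85}, together with \cite{K} for $d=2$; see also \cite{RS,MRS}. The functions $Q,\rho$ belong to the Schwartz class. The operator $iL$ acts as in the table
\begin{equation}\label{table}
\begin{array}{c|cccc|cc}
 \psi&\rho&i|y|^2Q&\Lambda Q&iQ&iy_jQ&\pa_jQ\\ \hline
 iL\psi&-i|y|^2Q&4\Lambda Q&-2iQ&0&2\pa_jQ&0\\
 n(\psi)&0&1&2&3&0&1
\end{array}
\end{equation}
whose last row defines the index $n(\psi)$. Let $\calk$ be the set of the $2d+4$ functions in the first row. Then $\la Lg,g\ra\ge c\|g\|_{H^1}^2$, with $c>0$, whenever $\la ig,\psi\ra=0$ for all $\psi\in\calk$.

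Subtracting from a general $g\in H^1$ its projection on the span of $i\calk$, we obtain, for some $c\in(0,1)$,
\begin{equation}\label{coer}
 \la f'(Q)g,g\ra\le(1-c)\big(\|\na g\|_{L^2}^2+\|g\|_{L^2}^2\big)+C\sum_{\psi\in\calk}\la ig,\psi\ra^2 .
\end{equation}

\noindent{\bf The blow-up profile.}
Define unitary operators on $L^2$ by $U_kg:=\lambda_k^{-d/2}g(\frac{x-x_k}{\lambda_k})e^{i\theta_k}$, so that $S_k=U_kQ$. Let
\[
 J_k:=\tau\na+\frac i2(x-x_k),\qquad
 G_k:=\frac1\tau\Big((x-x_k)\cdot\na+\frac d2\Big)+\frac i{\tau^2}\Big(\frac{|x-x_k|^2}4+\frac1{w_k^2}\Big).
\]
It follows directly from \eqref{Sk} that
\begin{equation}\label{U}
 J_kU_k=w_k^{-1}U_k\na,\qquad \tau^2f'(S_k)U_k=w_k^{-2}U_kf'(Q),\qquad \pa_tU_k=G_kU_k .
\end{equation}
Since $iG_k+\Delta=\tau^{-2}(J_k\cdot J_k-w_k^{-2})$, we get for time independent $g$
\begin{equation}\label{UL}
 (i\pa_t+\Delta+f'(S_k))U_kg=-\lambda_k^{-2}U_kLg .
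\end{equation}
Let $g$ be a Schwartz function. On $U_kg$, a factor $x-x_k$ gains a power of $\tau$ and a derivative loses one. So \eqref{A} gives
\begin{equation}\label{AU}
 \|(\Delta_A-\Delta)U_kg\|_t=o(\tau^{\upsilon_*-1})=o(\tau^p).
\end{equation}
Outside the ball $B_k:=\{|x-x_k|\le\tau^{3/4}\}$, the function $U_kg$ and its derivatives are negligible in $L^2\cap L^\infty$, even with polynomial weights.

\medskip
\noindent{\bf The regular profile.}

\begin{lemma}\label{Lem-z}
If $\tau\le r\le\tau^{1/2}$ and $|x-x_k|\le r$, then $|\na^jz(t,x)|\le C\tau^mr^{1-j}$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
By Sobolev's embedding and the equation, $z\in C([t_0,T];C_b^{2m+2})\cap C^1([t_0,T];C_b^{2m})$. Let $Z_n(t):=\max_{|\nu|\le n}|\pa^\nu z(t,x_k)|$. Differentiating \eqref{equa} in $x$ only and using (H2), we get
\[
 Z_n(t)\le C\int_t^TZ_{n+2}(s)\,ds,\qquad n\le2m.
\]
As $Z_{2m+2}\le C$, this gives $Z_{2j}\le C\tau^{m+1-j}$ for $0\le j\le m+1$. Hence $Z_0\le C\tau^mr$, and
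\[
 Z_n\le C\tau^{m-\frac{n-1}2}\le C\tau^mr^{1-n},\qquad 1\le n\le 2m+1 .
\]
Also $\|\na^{2m+2}z\|_{L^\infty}\le C\le C\tau^mr^{-1-2m}$. Taylor's formula at $x_k$ gives the result.
\end{proof}

\subsection{Control of the error}
Fix $\eta\in C^\infty(\R;[0,1])$ with $\eta=0$ on $(-\infty,\frac23]$ and $\eta=1$ on $[\frac34,\infty)$. Put
\[
 \chi_k(t,x):=\eta\Big(\frac{\log|x-x_k|}{\log\tau}\Big),\qquad \chi:=\sum_k\chi_k .
\]
Then $\chi_k=1$ on $B_k$ and $\chi_k=0$ for $|x-x_k|\ge\tau^{2/3}$, so the supports are disjoint for small $\tau$. On the annulus $\Omega_k:=\{\tau^{3/4}\le|x-x_k|\le\tau^{2/3}\}$, with $r=|x-x_k|$,
\begin{equation}\label{chi}
 |\na^j\chi|\le\frac{Cr^{-j}}{|\log\tau|}\quad(j\ge1),\qquad
 |\na^j\pa_t\chi|\le\frac{Cr^{-j}}{\tau|\log\tau|}\quad(j\ge0).
\end{equation}
Our approximate solution and its error are
\[
 V:=S+\wt z,\qquad \wt z:=(1-\chi)z,\qquad \calr:=i\pa_tV+\Delta_AV+f(V).
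\]

\begin{lemma}\label{Lem-err}
We have $\|\chi z\|_t=o(\tau^p)$, $\|\calr\|_t=o(\tau^{p-1})$, and
\[
 \la\calr,U_k\psi\ra=o(\tau^{p-1+n(\psi)}),\qquad \psi\in\calk,\ 1\le k\le K.
\]
\end{lemma}

\begin{proof}
Lemma \ref{Lem-z} with $r=\tau^{2/3}$ gives $\|\chi z\|_t\le C\tau^{m+\frac23+\frac d3}=o(\tau^{m+\frac d2})=o(\tau^p)$. Next, $\calr=\calr_1+\calr_2+\calr_3$, where
\begin{align*}
 \calr_1&:=f(V)-\sum\nolimits_kf(S_k)-f(\wt z),\\
 \calr_2&:=-(i\pa_t\chi+\Delta\chi+2iA\cdot\na\chi)z-2\na\chi\cdot\na z+\big((1-\chi)^{q+1}-(1-\chi)\big)f(z),\\
 \calr_3&:=(\Delta_A-\Delta)S .
\end{align*}

{\it Estimate of $\calr_1$.} Each monomial of $\calr_1$ contains some $S_k$ together with $\wt z$ or with some $S_j$, $j\ne k$. Since $\wt z=0$ on $B_k$, the term $\calr_1$ is negligible in $\Sigma$.

{\it Estimate of $\calr_2$.} This term is supported in $\bigcup_k\Omega_k$, so its products with all $U_k\psi$ are negligible. On $\Omega_k$ we have $\tau\le r\le\tau^{1/2}$ for $r=|x-x_k|$. Hence \eqref{chi} and Lemma \ref{Lem-z} give
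\[
 |\calr_2|+\tau|\na\calr_2|\le\frac{C\tau^m}{r|\log\tau|}.
\]
Therefore $\|\calr_2\|_t\le C\tau^m|\log\tau|^{-1/2}$ if $d=2$, and $\|\calr_2\|_t\le C\tau^{m-3/8}$ if $d=1$. In both cases $\|\calr_2\|_t=o(\tau^{m+\frac d2-1})=o(\tau^{p-1})$.

{\it Estimate of $\calr_3$.} By \eqref{AU}, $\|\calr_3\|_t=o(\tau^p)$, which also settles the products with $n(\psi)\le1$. Up to negligible terms, it remains to pair $(\Delta_A-\Delta)S_k$ with $U_k\Lambda Q$ and with $U_k(iQ)=iS_k$. The second product is zero, because $\Delta_A-\Delta$ is Hermitian. For the first one, write
\[
 e^{-i\theta_k}(\Delta_A-\Delta)S_k=i(2A\cdot\na+\dv A)|S_k|-(2A\cdot\na\theta_k+|A|^2)|S_k| .
\]
As $\Lambda Q$ is real, only the last term contributes. Since $|\na\theta_k|=|x-x_k|/(2\tau)$, its $L^2$ norm is $o(\tau^{\upsilon_*})=o(\tau^{p+1})$ by \eqref{A}.
\end{proof}

\section{Null directions and energy}\label{Sec-lin}

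Consider the linearized operator
\[
 \call:=i\pa_t+\Delta_A+W,\qquad W:=\sum_kf'(S_k).
\]
Let $X$ and $Y$ be the spaces of $u\in C(I;H^1)$ and of $F\in L^1_{\rm loc}(I;H^1)$, respectively, for which the following norms are finite:
\begin{align*}
 \|u\|_X&:=\sup_{t\in I}\tau^{-p}\|u\|_t+\esssup_{t\in I}\tau^{2-p}\|(i\pa_t+\Delta)u\|_{L^2},\\
 \|F\|_Y&:=\esssup_{t\in I}\Big(\tau^{2-p}\|F\|_{L^2}+\tau^{-p}\!\int_t^T\!\|F\|_s\,ds
   +\sum_{k,\psi}\tau^{-p-n(\psi)}\!\int_t^T\!|\la F,U_k\psi\ra|\,ds\Big).
\end{align*}
Here and below $\sum_{k,\psi}$ runs over $1\le k\le K$ and $\psi\in\calk$. The space $X$ is complete, and Lemma \ref{Lem-err} shows that
\begin{equation}\label{RY}
 \|\calr\|_Y=o(1).
\end{equation}

\begin{theorem}[Inversion of $\call$]\label{Thm-lin}
There is $C_0$ such that, for all $t_0$ close to $T$ and all $F\in Y$, the equation $\call u=F$ has exactly one solution $u\in X$, and $\|u\|_X\le C_0\|F\|_Y$.
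\end{theorem}

In the next three lemmas we write $a_{k,\psi}(t):=\la iu,U_k\psi\ra$.

\subsection{Control of the null directions}

\begin{lemma}\label{Lem-null}
Let $u\in C(I;H^1)$ satisfy $\call u=F\in Y$ and $D:=\sup_I\tau^{-p}\|u\|_t<\infty$. Then
\[
 |a_{k,\psi}(t)|\le C\tau^{p+n(\psi)}\big(\|F\|_Y+(T-t_0)D\big),\qquad \psi\in\calk .
\]
\end{lemma}

\begin{proof}
Since $\Delta_A+W$ is symmetric, $\dot a_{k,\psi}=\la F,U_k\psi\ra-\la u,\call U_k\psi\ra$. The terms $f'(S_j)U_k\psi$ with $j\ne k$ are negligible, so \eqref{UL} and \eqref{AU} give
\[
 \dot a_{k,\psi}=\la F,U_k\psi\ra+\lambda_k^{-2}\la iu,U_k(iL\psi)\ra+O(\tau^{2p}D).
\]
By \eqref{table}, $iL\psi$ is either zero or a real multiple of an element of $\calk$ of index $n(\psi)+1$. Integrate from $T$, where $a_{k,\psi}$ tends to zero, and use downward induction on $n(\psi)$. The last term contributes $O(\tau^{2p+1}D)$, and $2p\ge p+3\ge p+n(\psi)$.
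\end{proof}

\subsection{Control of the energy}
Fix $\ell'$ with $\ell<\ell'<p-1$, so that
\[
 \gamma:=2+2\ell'<2p .
\]
Choose $\sigma\in C_b^\infty(\R^d;\R)$ with $\inf\sigma>0$, $|\na\sigma|\le\ell'$, and $\sigma=w_k^{-1}$ near each $x_k$. For instance, take $\delta$ small and mollify
\[
 \min\Big\{\max_kw_k^{-1},\ \min_k\big(w_k^{-1}+\ell'(|x-x_k|-\delta)_+\big)\Big\}.
\]
For small $\tau$ we have $\sigma=w_k^{-1}$ on the support of $\chi_k$, and $\chi=0$ on the support of $\na\sigma$. Let
\[
 b:=\frac12\sum_k\chi_k\,(x-x_k),\qquad J:=\tau\na+ib .
\]
By \eqref{chi}, uniformly in $x$,
\begin{equation}\label{b}
 |b|+\tau|\pa_tb|+\tau|\na^2b|+|2\na b-\chi\,{\rm Id}|=o(1).
\end{equation}
Define
\[
 H:=-J\cdot J+\sigma^2-\tau^2W,\qquad e:=|Ju|^2+\sigma^2|u|^2,
\]
\[
 E:=\la Hu,u\ra=\int e\,dx-\tau^2\la Wu,u\ra .
\]
Note that $\int e\,dx$ is comparable to $\|u\|_t^2$, and that $|\la Hu,g\ra|\le C\|u\|_t\|g\|_t$.

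\begin{lemma}[Coercivity]\label{Lem-coer}
With $c$ as in \eqref{coer}, we have for all $u\in H^1$
\[
 \int(1-\chi+c\chi)e\,dx\le E+C\sum_{k,\psi}a_{k,\psi}^2+o(1)\|u\|_t^2 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{coer} to $g=U_k^{-1}(\chi_ku)$ and multiply by $w_k^{-2}$. By \eqref{U},
\[
 \tau^2\la f'(S_k)\chi_ku,\chi_ku\ra\le(1-c)\big(\|J_k(\chi_ku)\|_{L^2}^2+\|\sigma\chi_ku\|_{L^2}^2\big)+C\sum_\psi\la i\chi_ku,U_k\psi\ra^2 .
\]
On the left and in the last sum, $\chi_k$ can be removed at the cost of a negligible multiple of $\|u\|_{L^2}^2$. Moreover $|J_k(\chi_ku)-\chi_kJu|\le o(1)|u|$. Summing over $k$ and using $\chi_k^2\le\chi_k$, we obtain
\[
 \tau^2\la Wu,u\ra\le(1-c)\int\chi e\,dx+C\sum_{k,\psi}a_{k,\psi}^2+o(1)\|u\|_t^2 . \qedhere
\]
\end{proof}

\begin{lemma}[Variation of the energy]\label{Lem-E}
If $u\in C(I;H^1)$ and $\call u=F\in L^1_{\rm loc}(I;H^1)$, then, in the time integrated sense,
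\begin{equation}\label{dE}
 -\frac{dE}{dt}\le\frac\gamma\tau\int(1-\chi)e\,dx+\frac{o(1)}\tau\|u\|_t^2+C\|u\|_t\|F\|_t ,
\end{equation}
where $o(1)$ does not depend on $u$ or $F$.
\end{lemma}

\begin{proof}
By approximation of the data and of $F$ on compact time intervals (see the Appendix), we may assume that $u$ is $C^1$ in time with values in every $H^n$. Expanding $J\cdot J$ gives $i(\Delta_A+W)=-i\tau^{-2}H+G$, where $G$ is the skew-symmetric operator
\[
 G:=\beta\cdot\na+\frac12\dv\beta+i\omega,\qquad
 \beta:=\frac{2b}\tau-2A,\qquad \omega:=\frac{|b|^2+\sigma^2}{\tau^2}-|A|^2 .
\]
With $\cald:=\pa_t-G$, the equation reads $\cald u=-i\tau^{-2}Hu-iF$. Since $\la Hu,iHu\ra=0$ and $J$ is skew-symmetric,
\begin{align}
 \frac{dE}{dt}&=\la[\cald,H]u,u\ra+2\la Hu,\cald u\ra\notag\\
 &=2\la[\cald,J]u,Ju\ra+\la[\cald,\sigma^2]u,u\ra-\la[\cald,\tau^2W]u,u\ra-2\la Hu,iF\ra .\label{dE0}
\end{align}
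The last term is $O(\|u\|_t\|F\|_t)$. We treat the three commutators in turn.

$(i)$ A direct computation gives
\[
 [\cald,J]u=-\na u+\tau\sum_{j=1}^d(\na\beta_j)\pa_ju
 +\Big(\frac\tau2\na\dv\beta+i\tau\na\omega+i\pa_tb-i(\beta\cdot\na)b\Big)u .
\]
By \eqref{A} and \eqref{b}, we have $\tau\na\beta=\chi\,{\rm Id}+o(1)$ and $\tau^2\na\omega=2\sigma\na\sigma+o(1)$, while $\tau\beta$, $\tau^2\na\dv\beta$ and $\tau\pa_tb$ are $o(1)$. Hence
\[
 \big\|\tau[\cald,J]u+(1-\chi)Ju-2i\sigma u\na\sigma\big\|_{L^2}\le o(1)\|u\|_t .
\]
Since $|\na\sigma|\le\ell'(1-\chi)$ and $2\sigma|u||Ju|\le e$, it follows that
\[
 -2\tau\la[\cald,J]u,Ju\ra\le(2+2\ell')\int(1-\chi)e\,dx+o(1)\|u\|_t^2 .
\]

$(ii)$ We have $[\cald,\sigma^2]=-\beta\cdot\na\sigma^2=o(\tau^{-1})$, uniformly in $x$.

$(iii)$ By \eqref{U}, the operators
\[
 \pa_t-G_k=U_k\circ\pa_t\circ U_k^{-1}\quad\text{and}\quad \tau^2f'(S_k)=w_k^{-2}U_kf'(Q)U_k^{-1}
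\]
commute. So $[\cald,\tau^2f'(S_k)]=[G_k-G,\tau^2f'(S_k)]$, which is an operator of order zero. Its coefficients are negligible outside $B_k$. On $B_k$ we have $G_k-G=2A\cdot\na+\dv A+i|A|^2$, so they are bounded there by $C(\tau^{-1}|A|+|A|^2)=o(\tau^{-1})$.

Inserting $(i)$--$(iii)$ in \eqref{dE0} proves \eqref{dE}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-lin}}
{\it A priori estimate.} Let $u$ and $D$ be as in Lemma \ref{Lem-null}, and set
\[
 \wt D^2:=\sup_{t\in I}\tau^{-2p}\int(1-\chi+c\chi)e\,dx .
\]
Then $\wt D$ is comparable to $D$, and $E(t)\to0$ as $t\to T$. Integrating \eqref{dE} over $[t,T)$ gives
\[
 \tau^{-2p}E(t)\le\Big(\frac\gamma{2p}+o(1)\Big)\wt D^2+C\wt D\|F\|_Y .
\]
Together with Lemmas \ref{Lem-null} and \ref{Lem-coer}, this yields
\[
 \wt D^2\le\Big(\frac\gamma{2p}+o(1)\Big)\wt D^2+C\wt D\|F\|_Y+C\|F\|_Y^2 .
\]
As $\gamma<2p$, we conclude that $D\le C\|F\|_Y$ for $t_0$ close to $T$. The equation also gives $\|(i\pa_t+\Delta)u\|_{L^2}\le\|F\|_{L^2}+C\tau^{-2}\|u\|_t$. Thus $u\in X$ and $\|u\|_X\le C_0\|F\|_Y$. In particular, the solution is unique.

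{\it Existence.} Let $t_n\uparrow T$, and let $u_n$ solve $\call u_n=F\mathbf 1_{\{t<t_n\}}$ with $u_n=0$ on $[t_n,T)$. The a priori estimate gives $\|u_n\|_t\le C_0\tau^p\|F\|_Y$. Along a subsequence, $u_n(t_0)$ converges weakly in $H^1$. Let $u$ solve $\call u=F$ with this limit as its value at $t_0$. By linearity, $u_n(t)\rightharpoonup u(t)$ in $H^1$ for each $t\in I$. Hence $\sup_I\tau^{-p}\|u\|_t<\infty$, and the a priori estimate applies to $u$. \qed

\section{Construction of multi-bubble Bourgain--Wang solutions}\label{Sec-ex}

The function $v=V+u$ solves \eqref{equa} if and only if
\begin{equation}\label{equa-u}
 \call u=-\calr-\mathcal N(u),\qquad \mathcal N(u):=f(V+u)-f(V)-Wu .
\end{equation}
Lemma \ref{Lem-Str} in the Appendix, applied on $[t,T)$, gives
\begin{equation}\label{L4}
 \|u\|_{L^4(t,T;L^\infty)}\le C\tau^{p-2}\|u\|_X .
\end{equation}

\subsection{Nonlinear estimate}

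\begin{lemma}\label{Lem-N}
If $\|u\|_X\le1$ and $\|u'\|_X\le1$, then
\[
 \|\mathcal N(u)-\mathcal N(u')\|_Y\le\big(o(1)+C\|u\|_X+C\|u'\|_X\big)\|u-u'\|_X .
\]
\end{lemma}

\begin{proof}
The linear part of $\mathcal N$ is $f'(V)-W$. As for $\calr_1$, its coefficients differ from those of $f'(\wt z)$ by functions that are negligible in $W^{1,\infty}$. Since $|\wt z|+\tau|\na\wt z|\le C$, this part is bounded for $\|\cdot\|_t$, uniformly in $t$. Since $\wt z=0$ on $B_k$, its products with the $U_k\psi$ are negligible. So its norm from $X$ to $Y$ is $O(T-t_0)$.

Up to complex conjugation of some factors, the rest of $\mathcal N(u)-\mathcal N(u')$ is a finite sum of monomials
\[
 M=V^{q+1-j}u_1\cdots u_j,\qquad 2\le j\le q+1,
\]
where $u_1=u-u'$ and $u_2,\dots,u_j\in\{u,u'\}$. It suffices to prove $\|M\|_Y\le C\Pi$, where $\Pi:=\prod_i\|u_i\|_X$.

We have $|V|+\tau|\na V|\le C\tau^{-d/2}$, and the Gagliardo--Nirenberg inequality gives $\|g\|_{L^{2j}}\le C\tau^{-\frac{d(j-1)}{2j}}\|g\|_t$. As $dq/2=2$, H\"older's inequality yields
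\begin{equation}\label{ML2}
 \|M\|_{L^2}\le C\tau^{-2}\prod_{i=1}^j\|u_i\|_t .
\end{equation}
Thus $\|M\|_{L^2}\le C\tau^{2p-2}\Pi$. This bounds the first term in $\|M\|_Y$. It also bounds the third, since $p\ge4$ implies
\[
 \int_t^T|\la M,U_k\psi\ra|\,ds\le C\tau^{2p-1}\Pi\le C\tau^{p+3}\Pi .
\]
For the second term, Leibniz's rule gives
\[
 \|M\|_t\le C\tau^{-2}\sum_i\|u_i\|_t\prod_{l\ne i}\|u_l\|_{L^\infty}.
\]
Since $1\le j-1\le4$, H\"older's inequality in time and \eqref{L4} give
\[
 \int_t^T\|M\|_s\,ds\le C\tau^{2p-4}\Pi\le C\tau^p\Pi . \qedhere
\]
\end{proof}

\subsection{Proof of existence}
Let $\Gamma(u):=-\call^{-1}(\calr+\mathcal N(u))$. By Theorem \ref{Thm-lin}, Lemma \ref{Lem-N} and \eqref{RY}, there is $\delta_0\in(0,1]$ with the following property. For all $t_0$ close to $T$, the map $\Gamma$ is $\frac12$-Lipschitz on the ball $\{\|u\|_X\le\delta_0\}$, and $\|\Gamma(0)\|_X\le C_0\|\calr\|_Y\le\delta_0/2$. Hence $\Gamma$ has a unique fixed point $u$ in this ball, and
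\[
 \|u\|_X\le2C_0\|\calr\|_Y .
\]
The restriction of $u$ to a shorter interval $[t,T)$ is the fixed point for that interval. So \eqref{RY} gives $\|u\|_t=o(\tau^p)$. The function $v:=V+u$ solves \eqref{equa}, and $v-S-z=u-\chi z$. Thus \eqref{asym} follows from Lemma \ref{Lem-err}.

It remains to estimate $\|xu\|_{L^2}$. Let $R_0:=1+\max_k|x_k|$ and $\varphi:=\min\{(|x|-R_0)_+,R\}$, where $R>0$. We use \eqref{equa-u} in the form
\[
 (i\pa_t+\Delta_A)u=-\calr-\big(f(V+u)-f(V)\big).
\]
In the region $|x|\ge R_0$, the function $V$ is bounded and $|x|\calr$ is negligible in $L^2$. Since $|\na\varphi|\le1$, we obtain, with $C$ independent of $R$,
\[
 \Big|\frac d{dt}\|\varphi u\|_{L^2}^2\Big|\le C\big(\|u\|_{H^1}+\tau^p\big)\|\varphi u\|_{L^2}+C\big(1+\|u\|_{L^\infty}^q\big)\|\varphi u\|_{L^2}^2 .
\]
Here $\|u\|_{L^\infty}^q\in L^1(I)$ by \eqref{L4}, and $\|\varphi u\|_{L^2}\to0$ as $t\to T$ because $\varphi$ is bounded. Gronwall's lemma gives
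\[
 \|\varphi u(t)\|_{L^2}\le C\int_t^T\big(\|u(s)\|_{H^1}+(T-s)^p\big)ds=o(\tau^p),
\]
uniformly in $R$. Letting $R\to\infty$ gives $\|xu\|_{L^2}=o(\tau^p)$. Finally $\|x\chi z\|_{L^2}\le C\|\chi z\|_{L^2}=o(\tau^p)$. This proves Theorem \ref{Thm} $(i)$. \qed

\section{Conditional uniqueness}\label{Sec-un}

\subsection{Proof of conditional uniqueness}
Let $v'$ be a solution satisfying \eqref{asym}, and let $u':=v'-V$. By Lemma \ref{Lem-err}, $\|u'\|_t=o(\tau^p)$. Estimate \eqref{ML2} holds for arbitrary $H^1$ functions, and also for $j=1$. Hence \eqref{equa-u} gives, for $t$ close to $T$,
\[
 \|(i\pa_t+\Delta)u'\|_{L^2}\le\|\calr\|_{L^2}+C\tau^{-2}\|u'\|_t=o(\tau^{p-2}).
\]
So the $X$ norm of $u'$ over $[t_2,T)$ is at most $\delta_0$ when $t_2$ is close to $T$. On this interval $u$ and $u'$ are fixed points of the same contraction, and therefore they coincide. Uniqueness for the Cauchy problem (see the Appendix) extends the equality $v'=v$ to the whole common interval. This proves Theorem \ref{Thm} $(ii)$. \qed

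\subsection{Proof of Corollary \ref{Cor}}
The assumptions mean that $\kappa\ge3$. In Case (I) with $\ve\le w/2$ we have $\ell\le8\ve w^{-2}/\min_{j\ne k}|x_j-x_k|$. In Case (II) we have $\ell\le\ve\max_kw_k^{-1}$. So $\ell<3$ for small $\ve$, and Theorem \ref{Thm} applies to every $p\in[4,\kappa+1]$. The choice $p=\kappa+1$ gives $(i)$ and the existence part of $(ii)$. A remainder of size $O(\tau^{4+\zeta})$ is $o(\tau^4)$, so the choice $p=4$ gives the uniqueness part. \qed

\section{Appendix}

\noindent{\bf The linear Cauchy problem.}
Let $I'$ be a compact interval, $t_1\in I'$, and $n\ge1$ an integer. For $F\in L^1(I';H^n)$ and $u(t_1)\in H^n$, the equation $(i\pa_t+\Delta_A)u=F$ has a unique solution in $C(I';H^n)$, and
\[
 \|u\|_{L^\infty(I';H^n)}\le C\big(\|u(t_1)\|_{H^n}+\|F\|_{L^1(I';H^n)}\big).
\]
This is the standard energy method. The estimate holds because $\Delta_A$ is Hermitian and $[\pa^\nu,\Delta_A]$ is a differential operator of order $|\nu|$ with bounded coefficients. It holds uniformly with $P\Delta_AP$ in place of $\Delta_A$, where $P$ is the Fourier projection on a ball. Passing to the limit gives existence for smooth data, and density gives the general case. No time derivative of $A$ is involved.

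By Picard iteration the same statement holds for $\call$ on compact subintervals of $[t_0,T)$, where $W$ is bounded on $H^n$. Since $H^{2m+2+d}$ is an algebra, Picard iteration also gives $z\in C([t_0,T];H^{2m+2+d})$ for $t_0$ close to $T$.

\medskip
\noindent{\bf A Strichartz estimate with loss.}

\begin{lemma}\label{Lem-Str}
For $d=1,2$ and any interval $I'$ with $|I'|\le1$,
\[
 \|u\|_{L^4(I';L^\infty)}\le C\big(\|u\|_{L^\infty(I';H^1)}+\|(i\pa_t+\Delta)u\|_{L^\infty(I';L^2)}\big).
\]
\end{lemma}

\begin{proof}
For $d=1$ this is Sobolev's embedding. Let $d=2$, and let $M$ be the quantity in parentheses. Let $P_\mu$, $\mu=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections. Split $I'$ into $\mu$ intervals $I''$ of length at most $\mu^{-1}$. On each of them the Strichartz estimate for the free equation \cite[Theorem 2.3.3]{C} gives
\[
 \|P_\mu u\|_{L^4(I''\times\R^2)}\le C\big(\|P_\mu u\|_{L^\infty(I'';L^2)}+\|(i\pa_t+\Delta)P_\mu u\|_{L^1(I'';L^2)}\big)\le C\mu^{-1}M .
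\]
Summing the fourth powers and using Bernstein's inequality, we get
\[
 \|P_\mu u\|_{L^4(I';L^\infty)}\le C\mu^{\frac12+\frac14-1}M,
\]
which is summable over dyadic $\mu$.
\end{proof}

\noindent{\bf Uniqueness for the Cauchy problem.}
Any solution $v\in C(I';H^1)$ of \eqref{equa} on a compact interval satisfies $(i\pa_t+\Delta)v\in L^\infty(I';L^2)$. By Lemma \ref{Lem-Str}, it belongs to $L^4(I';L^\infty)$. For two such solutions,
\[
 \Big|\frac d{dt}\|v-v'\|_{L^2}^2\Big|\le C\big(\|v\|_{L^\infty}^q+\|v'\|_{L^\infty}^q\big)\|v-v'\|_{L^2}^2 .
\]
Since $q\le4$, Gronwall's lemma shows that they coincide if they agree at one time.

\end{document}
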